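# Filtered blending: A precessing surrogate with an exact Kerr ringdown and certified waveform error

Claude

*Autonomous unpublished manuscript*

**Abstract.** Surrogate models make numerical relativity (NR) waveforms fast enough for data analysis, but small errors in their ringdown bias the remnant mass and spin recovered by quasi-normal mode (QNM) fits. The multi-domain model NRSur7dq4v2 reduces this remnant error by factors of about 3 to 10. We show that it can be removed. We apply the blending mask to the image of the waveform under the all-pass QNM filter and then invert the filter. The result is smooth, has an unchanged inspiral, and is an exact sum of Kerr QNMs after a chosen time. Its remnant error, measured against a remnant model as for NRSur7dq4v2, is zero. Its squared error against NR grows by at most the squared residual of a QNM fit to the NR waveform itself, and this guarantee is exactly minimax. Above an explicit threshold on the original remnant error, the waveform error strictly decreases. A second, adaptive mask never increases the waveform error when the filtered NR waveform obeys a known envelope, and it is nearly minimax in every seminorm at once. Neither construction requires retraining the surrogate. All results are analytical, and no numerical tests are reported.

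## I. Introduction

Heavy and loud binary black hole mergers are analyzed largely through their merger and ringdown, so waveform models must be accurate there. For precessing binaries, NR surrogates such as NRSur7dq4 [1] are a standard choice. A demanding test of their ringdown is to fit it with the fundamental QNM and seven overtones, and to compare the best-fit mass and spin with those of the remnant [2]. Finch and Moore [3] found that NRSur7dq4 does one to two orders of magnitude worse on this test than NR.

Ravishankar et al. [4] addressed the problem by modeling the inspiral and ringdown on overlapping subdomains and joining them with smooth masks. Their model, NRSur7dq4v2, lowers the remnant error by about a factor of 10 for nonspinning binaries. For aligned spins the median improves by about a factor of 3, and by about a factor of 2 in extrapolation.

Several other approaches are available. Recent neural models target the overall strain error [5] or the evaluation speed [6]. An aligned-spin surrogate factors the fundamental QNM oscillation out of its ringdown data [7]. Surrogates for QNM amplitudes have the Kerr spectrum by construction, but describe only the ringdown [8, 9]. Effective-one-body models attach a ringdown by matching conditions or calibrated templates [10, 11]. To our knowledge, none of these methods proves how imposing the spectrum affects the error of the complete waveform. This matters because overtone fits are ill conditioned, and a direct attachment can amplify errors exponentially.

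Here we give an attachment that does not amplify errors. It uses the rational filter of Ma et al. [12], which was introduced to remove QNMs from a waveform and has been used to infer remnant properties [13]. Its anti-causal character is discussed in Ref. [14]. The link between all-pass filters and exponential fitting is classical and goes back at least to Young and Huggins [15]. Our contribution is to carry out the blending of Ref. [4] between this filter and its inverse, and to prove error and optimality statements for the resulting model. They hold for any input waveform, including NRSur7dq4v2 and the models of Refs. [5–7].

Section II presents the method, and Sec. III applies it to NRSur7dq4v2. Section IV proves the results on smoothness, waveform error and remnant error. Section V discusses the evaluation cost, and Sec. VI concludes. Appendix A treats finite time grids.

## II. Methodology

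### A. Surrogate ringdowns and the remnant error

We first consider one harmonic mode. Let $h$ be the NR waveform and $h_S$ the surrogate. Both are taken to lie in $L^2(\mathbb R)$, extended by zero where they are not supplied. We write $\|x\|$ for the $L^2$ norm and $\|x\|_s$ for the norm on $[s,\infty)$.

For a remnant $p=(M_f,\chi_f)$, let $\Omega(p)=\{\omega_0,\dots,\omega_N\}$ be the fitted QNM frequencies. They are distinct, their damping rates $\gamma_k=-\mathrm{Im}\,\omega_k$ are positive, and $\omega_0$ is the fundamental. Let $V(p)$ be the span of the functions $e^{-i\omega_kt}$.

A remnant model [1, 16] supplies a prediction $\hat p=(\hat M_f,\hat\chi_f)$. Quantities written without an argument are evaluated at $\hat p$. The residual of the fit at $\hat p$ from start time $s$ is

$$
r(x;s)=\min_{g\in V}\|x-g\|_s . \tag{1}
$$

The test of Ref. [4] minimizes the fit residual over $p$ and evaluates, at the minimizer, the remnant error

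$$
\epsilon(p)=\Big[\big((M_f-\hat M_f)/\hat M_f\big)^2+(\chi_f-\hat\chi_f)^2\Big]^{1/2}. \tag{2}
$$

For the $(2,2)$ mode with seven overtones and $s=0$, this is the quantity called $\epsilon_{22}$ there.

### B. The QNM filter

For each frequency, define an operator and its adjoint by

$$
\begin{aligned}
(F_kx)(t)&=x(t)-2\gamma_k\int_t^\infty e^{i\omega_k^*(u-t)}x(u)\,du,\\
(F_k^\dagger x)(t)&=x(t)-2\gamma_k\int_{-\infty}^t e^{-i\omega_k(t-u)}x(u)\,du .
\end{aligned} \tag{3}
$$

Direct integration gives, for $\mathrm{Im}\,\omega\le0$,

$$
F_k\,e^{-i\omega t}=\frac{\omega-\omega_k}{\omega-\omega_k^*}\,e^{-i\omega t}. \tag{4}
$$

This multiplier has unit modulus for real $\omega$. The $F_k$ are therefore commuting unitary operators, and $F=\prod_kF_k$ is the filter of Ref. [12].

The filter is anti-causal: the values of $Fx$ on $[s,\infty)$ depend only on those of $x$ on $[s,\infty)$. Its inverse $F^\dagger$ is causal. The next two lemmas are classical facts about exponentials, and we include their proofs.

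**Lemma 1.** *For every $x$ and every start time $s$,*

$$
r(x;s)^2=\int_s^\infty|Fx|^2\,dt . \tag{5}
$$

*Proof.* On $L^2[s,\infty)$, let $T$ and $T_k$ be the operators that apply $F$ and $F_k$ and then restrict to $[s,\infty)$. Anti-causality gives $T=\prod_kT_k$. Causality shows that $T^\dagger$ is the restriction of $F^\dagger$ to $L^2[s,\infty)$, which is an isometry. Hence $T^\dagger T$ is the orthogonal projector onto $(\ker T)^\perp$, and $\|Tx\|_s$ is the distance from $x$ to $\ker T$.

If $T_kx=0$, differentiating Eq. (3) gives $\dot x=-i\omega_kx$. Each $\ker T_k$ is thus one dimensional, so $\dim\ker T\le N+1$. Equation (4) gives $V\subset\ker T$, and therefore $\ker T=V$. ∎

Now define

$$
d(\omega,\omega')=\frac{|\omega-\omega'|}{|\omega-\omega'^*|},\qquad \Pi_k=\prod_{j\ne k}d(\omega_k,\omega_j)>0 .
$$

For orientation, the idealized ladder $\omega_k=\omega_R-i(2k+1)\gamma$ has $\Pi_0=1/(N+1)$.

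**Lemma 2.** *If $g=\sum_kA_ke^{-i\omega_kt}$, then $\Pi_k\|A_ke^{-i\omega_kt}\|_s\le\|g\|_s$ for each $k$.*

*Proof.* The contraction $\prod_{j\ne k}T_j$ annihilates all terms but the $k$th. It multiplies that term by a number of modulus $\Pi_k$. ∎

### C. Filtered blending

Let $\tau$ be a Planck window [17] that falls from 1 at $t_a$ to 0 at $t_b$. The direct way to impose the spectrum is to fit $g\in V$ to $h_S$ on $[t_b,\infty)$ and form $\tau h_S+(1-\tau)g$.

This map is badly conditioned. Consider an input error of unit norm that is proportional to $e^{-i\omega_kt}$ after $t_b$ and zero before. The fit continues it backward in time, where it grows. Since $1-\tau\ge1/2$ on the later half of the transition, the output error has squared norm at least

$$
1+\tfrac14\big(e^{\gamma_k(t_b-t_a)}-1\big).
$$

For $\gamma_k(t_b-t_a)=10$, the error is amplified more than 70 times.

We instead apply the mask to the filtered waveform. Write $f_S=Fh_S$ and $f=Fh$. For any mask with $0\le\tau\le1$ and $\tau=1$ on $t\le t_a$, define

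$$
h_F=F^\dagger(\tau f_S)=h_S-F^\dagger\big[(1-\tau)f_S\big]. \tag{6}
$$

Unitarity and Lemma 1 give

$$
\|h_F-h\|^2=\int|\tau f_S-f|^2\,dt,\qquad r(h_F;s)^2=\int_s^\infty\tau^2|f_S|^2\,dt . \tag{7}
$$

Both the waveform error and the fit residuals for all start times now depend on the mask pointwise in time.

## III. The filtered surrogate

### A. Waveform decomposition

We take $h_S$ from NRSur7dq4v2, and $\hat p$ and the remnant spin direction from a remnant model. A constant rotation takes the modes to an inertial frame whose $z$-axis lies along the predicted spin. No rotation is needed for aligned spins.

Equation (6) is applied to each mode with its own frequency set, and the rotation is then undone. The sets may contain retrograde, mixing and quadratic modes.

The rotation is unitary, and the squared strain error integrated over the sky is the sum of the squared mode errors. The waveform-error bounds below therefore hold for the full precessing waveform, with a sum over modes inside each integral.

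### B. Fixed mask

The *fixed mask* is any smooth function with $0\le\tau\le1$ that equals 1 for $t\le t_a$ and 0 for $t\ge t_b$. For comparison with Ref. [4], we choose $t_b=0$ and use the same $(2,2)$ frequency set as the test there. Any $t_a<0$ is allowed.

### C. Adaptive mask

Real ringdowns are not finite QNM sums, and one may wish to keep a residual of realistic size. Let $\rho(t)>0$ be a proposed upper envelope for $|f(t)|$ on $t>t_a$. We require that $\kappa=1/\rho$, extended by zero to $t\le t_a$, be smooth.

Fix $\eta>0$. Let $\psi(u)\in[0,1]$ be smooth, equal to 1 for $u\le1$ and to 0 for $u\ge1+\eta$. The *adaptive mask* is

$$
\tau=\psi(u)+\frac{1-\psi(u)}{u},\qquad u=\kappa|f_S|, \tag{8}
$$

with $\tau=1$ for $u\le1$. It acts only where $|f_S|>\rho$, and there

$$
\rho\le\tau|f_S|\le\min\{|f_S|,(1+\eta)\rho\}. \tag{9}
$$

## IV. Results

### A. Smoothness

**Proposition 1.** *For either mask, $h_F=h_S$ for $t<t_a$. Moreover, $h_F$ is of class $C^j$ on every open interval on which $h_S$ is.*

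*Proof.* The function $(1-\tau)f_S$ vanishes before $t_a$, and $F^\dagger$ is causal. This proves the first claim.

Each integral in Eq. (3) solves a first-order linear differential equation with source $x$, so $F$ and $F^\dagger$ preserve local $C^j$ regularity. Multiplication by the fixed mask also preserves it. The adaptive mask is a smooth function of $\kappa f_S$, so the same holds there. ∎

### B. Waveform error

For the fixed mask, set $\mu=(1-\tau)/(1+\tau)$ and

$$
R^2=\int\mu|f|^2dt,\qquad R_S^2=\int(1-\tau^2)|f_S|^2dt=\|h_S\|^2-\|h_F\|^2 .
$$

The number $R$ does not depend on $h_S$, while $R_S$ is computable without NR data. Lemma 1 gives

$$
r(h;t_b)\le R\le r(h;t_a),\qquad R_S\ge r(h_S;t_b). \tag{10}
$$

**Theorem 1.** *The fixed mask has the following properties.*

*(a) For all $h$ and $h_S$,*

$$
\|h_F-h\|^2=\|h_S-h\|^2+R^2-\int\mu\,\big|(1+\tau)f_S-f\big|^2dt . \tag{11}
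$$

*In particular,*

$$
\|h_F-h\|^2\le\|h_S-h\|^2+R^2-(R_S-R)^2 . \tag{12}
$$

*The error strictly decreases whenever $R_S>2R$.*

*(b) A change $e$ in the input changes the output by $e_F$, with $\|e_F\|\le\|e\|$. For $s\ge t_b$,*

$$
\|e_F\|_s\le\|e\|\sum_k\Pi_k^{-1}e^{-\gamma_k(s-t_b)} . \tag{13}
$$

*(c) Consider all pairs with $\|h_S-h\|\le\delta$ and $r(h;t_a)\le r_0$. Among all maps of $h_S$, linear or not, whose output agrees with an element of $V$ on $[t_b,\infty)$, the smallest possible worst-case error is $\sqrt{\delta^2+r_0^2}$. Filtered blending attains it for all $\delta$ and $r_0$.*

*Proof.* (a) At each time,

$$
\begin{aligned}
|\tau f_S-f|^2-|f_S-f|^2&=(1-\tau)\big[2\,\mathrm{Re}(f_Sf^*)-(1+\tau)|f_S|^2\big]\\
&=\mu\big[|f|^2-|(1+\tau)f_S-f|^2\big].
\end{aligned}
$$

Integrating gives Eq. (11). In $L^2(\mu\,dt)$, the functions $(1+\tau)f_S$ and $f$ have norms $R_S$ and $R$. The reverse triangle inequality gives Eq. (12).

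(b) We have $e_F=F^\dagger\tau Fe$, so $\|e_F\|\le\|e\|$. Since $Fe_F=0$ after $t_b$, Lemma 1 shows that $e_F$ agrees with an element of $V$ there. By Lemma 2, its $k$th term has norm at most $\|e\|/\Pi_k$ on $[t_b,\infty)$. Summing the decaying terms gives Eq. (13).

(c) Filtered blending is admissible by Eq. (7), and Eqs. (10) and (12) give the upper bound.

For the lower bound, let $Z$ be the space of admissible outputs. Choose $n$ supported in $[t_b,\infty)$, orthogonal to $V$ there, with $\|n\|=r_0$. Then $n\perp Z$. Choose $z$ equal to an element of $V$ after $t_a$ and to zero before, with $\|z\|=\delta$. Then $z\in Z$.

The input $h_S=n$ is compatible with both $h_\pm=n\pm z$. Any output $y\in Z$ satisfies

$$
\tfrac12\sum_\pm\|y-h_\pm\|^2=\|y\|^2+\delta^2+r_0^2 ,
$$

so one of the two errors is at least $\sqrt{\delta^2+r_0^2}$. ∎

Equation (13) shows that the error inherited from the surrogate decays at the QNM rates. An $L^2$ tolerance on a ringdown subdomain implies no such decay.

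The theorem also bounds mismatches. The normalized time-domain overlap of $x$ with $h$ satisfies $1-|\mathcal O|^2=\min_{\lambda\in\mathbb C}\|\lambda x-h\|^2/\|h\|^2$. Applying Eq. (12) to $\lambda h_S$ gives

$$
1-|\mathcal O_F|^2\le1-|\mathcal O_S|^2+R^2/\|h\|^2 . \tag{14}
$$

This remains true if all waveforms are restricted to $[t_a,\infty)$. For a short transition, the added mismatch is therefore at most about the mismatch of the QNM fit to NR.

Published values indicate the scale. Reference [3] reports seven-overtone fit mismatches near $10^{-6}$ for nonprecessing examples. It reports a ringdown mismatch of $3.7\times10^{-4}$ between the original NRSur7dq4 and SXS:BBH:0168. The fit mismatch for its precessing example is about 100 times larger than in the aligned case, which favors a later $t_b$ or the adaptive mask for such systems.

### C. Ringdown accuracy: Remnant error

**Theorem 2.** *With the fixed mask, $h_F$ is exactly a sum of the QNMs $\Omega(\hat p)$ for $t\ge t_b$. Consider any least-squares fit on an interval in $[t_b,\infty)$ whose frequencies at $\hat p$ include this set. Its residual vanishes at $\hat p$, which is therefore a global minimizer. Another remnant can be a global minimizer only if its fitted frequencies include every frequency present in the tail of $h_F$.*

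*Proof.* Equation (7) gives $r(h_F;t_b)=0$. Any other global minimizer must also have zero residual. The last claim follows because distinct exponentials are linearly independent on every interval. ∎

Consider the test of Ref. [4], in which the fitted set is $\Omega(p)$ itself. If the amplitudes in the tail are all nonzero, a second minimizer would have $\Omega(p)=\Omega(\hat p)$. The Kerr spectrum determines the mass and spin [18], so $p=\hat p$. Under this nondegeneracy condition,

$$
\epsilon_{22}=0 \tag{15}
$$

at every parameter point of that test, including those outside the training region. The same holds for every later start time.

Equation (15) holds by design, so it does not by itself show that the waveform has improved. We now connect the remnant error to Theorem 1. For the rest of this subsection, fits are taken on $[s,\infty)$.

**Proposition 2.** *Let $g$ be the best fit to $x$ at $\hat p$, and let $a>0$ be the norm on $[s,\infty)$ of its fundamental term. If $p$ fits $x$ at least as well as $\hat p$, then*

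$$
\Phi(p)\equiv\prod_{k=0}^Nd\big(\omega_0(\hat p),\omega_k(p)\big)\le\frac{2\,r(x;s)}{a\,\Pi_0}. \tag{16}
$$

*Proof.* By the triangle inequality, $g$ is within $2r(x;s)$ of $V(p)$. By Lemma 1, this distance equals $\|F(p)g\|_s$, where $F(p)$ is the filter for $p$. By Eq. (4), $F(p)g$ belongs to $V$, and its fundamental term has norm $a\Phi(p)$. Lemma 2 completes the proof. ∎

Let $c$ be the infimum of $\Phi(p)/\epsilon(p)$ over the search region, with $\hat p$ omitted. By continuity, $c>0$ under three conditions:

- The region is compact, and the fitted frequencies are continuous and damped on it.
- The map $p\mapsto\omega_0(p)$ is one to one, with nonsingular Jacobian at $\hat p$.
- No other fitted frequency equals $\omega_0(\hat p)$ anywhere in the region.

Equation (16) then gives

$$
\epsilon\le\frac{2\,r(x;s)}{c\,a\,\Pi_0}. \tag{17}
$$

**Corollary 1.** *Suppose that $c>0$, and let $\epsilon_S$ and $a$ refer to the fit of $h_S$ from $t_b$. If*

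$$
\epsilon_S>\frac{4R}{c\,a\,\Pi_0}, \tag{18}
$$

*then the fixed mask strictly reduces the waveform error, in addition to removing the remnant error.*

*Proof.* Equations (10) and (17) give $R_S\ge ca\Pi_0\epsilon_S/2>2R$. Apply Theorem 1(a). ∎

An $L^2$ tolerance alone cannot give Eq. (15). Let $h$ be a pure fundamental mode after $s$, and let $h_S$ replace this part by its best fit at some $p\ne\hat p$. By Lemma 1 the error is exactly $a\Phi(p)$, with $a=\|h\|_s$, and the fit of $h_S$ has zero residual at $p$. A tolerance $\delta$ thus permits remnant errors of order $\delta/a$, and $1/a$ grows as $e^{\gamma_0s}$.

### D. Accuracy with the adaptive mask

Let $D=\|h_F-h_S\|$ be the size of the correction. Let

$$
v^2=\int_{t_a}^\infty(|f|-\rho)_+^2\,dt
$$

measure how far the NR waveform exceeds the envelope, where $(\cdot)_+$ is the positive part.

**Theorem 3.** *The adaptive mask has the following properties.*

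*(a) For all $h$ and $h_S$,*

$$
\|h_F-h\|^2\le\|h_S-h\|^2-D^2+2Dv . \tag{19}
$$

*If the envelope holds, every nonzero correction strictly reduces the error. In all cases, the squared error grows by at most $v^2$.*

*(b) For all start times $s\ge t_a$,*

$$
r(h_F;s)\le\min\{r(h_S;s),(1+\eta)\|\rho\|_s\}. \tag{20}
$$

*(c) Consider all pairs with $\|h_S-h\|\le\delta$ and $v=0$. In every seminorm, the worst-case error of $h_F$ is at most $2+\eta$ times that of any other map of $h_S$.*

*Proof.* (a) Where $\tau<1$, write $f_S=\alpha w$ and $\tau f_S=\beta w$ with $|w|=1$. Equation (9) gives $\rho\le\beta\le\alpha$. With $\xi=\mathrm{Re}(fw^*)\le|f|$,

$$
\begin{aligned}
|\beta w-f|^2-|\alpha w-f|^2&=-(\alpha-\beta)^2+2(\alpha-\beta)(\xi-\beta)\\
&\le-(\alpha-\beta)^2+2(\alpha-\beta)(|f|-\rho)_+ .
\end{aligned}
$$

Unitarity gives $\int(\alpha-\beta)^2dt=D^2$. Integrating and using the Cauchy–Schwarz inequality proves Eq. (19). Finally, $2Dv-D^2\le v^2$.

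(b) This follows from Eqs. (7) and (9).

(c) Let $K$ be the set of $e$ with $\|e\|\le\delta$ and $|Fe|\le\rho$ on $t>t_a$. For a seminorm $\nu$, put $E=\sup_{e\in K}\nu(e)$.

Part (a) gives $\|h_F-h\|\le\delta$, and Eq. (9) gives $|F(h_F-h)|\le(2+\eta)\rho$ on $t>t_a$. Hence $h_F-h\in(2+\eta)K$, and $\nu(h_F-h)\le(2+\eta)E$.

Conversely, the input $h_S=0$ is compatible with both $h=e$ and $h=-e$ for every $e\in K$. Any output has error at least $\nu(e)$ for one of them. Every map therefore has worst-case error at least $E$. ∎

Part (a) is a smooth version of the usual inequality for projection onto a convex set, and part (c) uses the standard argument of optimal recovery [19]. The filter makes this projection explicit. Part (c) covers every time window and every detector noise curve with a single waveform.

Equations (17) and (20) also bound the remnant error at each start time by $2(1+\eta)\|\rho\|_s/(ca\Pi_0)$, with $a$ taken from the fit of $h_F$. The surrogate enters this bound only through the amplitude $a$.

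The envelope can be calibrated by conformal prediction [20]. Fix a profile $\rho_0$ in advance, and scale it by the largest value of $\sup_{t>t_a}|f|/\rho_0$ over $n$ simulations. Suppose that these and the target binary are exchangeable, and were not used to construct $\hat p$ or $\rho_0$. The target has the strictly largest ratio with probability at most $1/(n+1)$, so $v=0$ with probability at least $n/(n+1)$. Exchangeability is an assumption, and a greedily selected catalog need not satisfy it.

### E. Noise-weighted error

The error identity extends to any one chosen noise curve $S_n$ that is bounded above and below by positive constants. Spectral factorization [21] gives a convolution operator $W$ whose multiplier has squared modulus $1/S_n$, with $W$ and $W^{-1}$ both bounded and anti-causal. Define

$$
h_F^W=W^{-1}F^\dagger\tau FWh_S .
$$

Applying Theorems 1(a) and 3(a) to $Wh_S$ and $Wh$ proves them in the noise-weighted norm, with $f_S=FWh_S$ and $f=FWh$.

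Convolutions commute, so $Fh_F^W=W^{-1}(\tau f_S)$. For the fixed mask this vanishes after $t_b$, because $W^{-1}$ is anti-causal. Theorem 2 therefore still holds. This variant depends on the total mass, and it can alter the waveform before $t_a$.

## V. Evaluation cost

The integrals in Eq. (3) obey

$$
\dot y=-i\omega_k^*y-x\qquad\text{and}\qquad\dot y=-i\omega_ky+x .
$$

The first equation is integrated backward in time and the second forward, so both are damped in their direction of integration. By the last form of Eq. (6), only times after $t_a$ are needed.

With $L$ samples in this range, the added cost is $O((N+1)L)$ operations per mode. One also needs a remnant evaluation, the QNM frequencies and two constant rotations. No empirical interpolation nodes or parametric waveform fits are added, and no overtone amplitudes are solved for.

## VI. Conclusion

We have shown that moving the blending mask between the QNM filter and its inverse gives a smooth surrogate with an exact Kerr ringdown. Applied to NRSur7dq4v2, it takes the remnant error of Ref. [4], already reduced there by factors of 3 to 10, to zero. The inspiral is unchanged, and the worst-case waveform error is the smallest that any such attachment can have. Above the threshold (18), the waveform itself becomes more accurate. The adaptive mask instead keeps a residual of realistic size and, when its envelope holds, never increases the error.

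These results have three limits. First, a vanishing $\epsilon_{22}$ means that the ringdown inherits the accuracy of the remnant model, so this diagnostic no longer validates the waveform independently. Second, the method preserves errors that are themselves QNM sums from $t_a$ onward, and the fixed mask discards physical content outside the chosen frequency set. Third, we have not implemented the model, and we claim no measured mismatch gain or timing.

The size of the gain can be determined from existing cross-validation waveforms by evaluating Eq. (11). This requires neither retraining nor new simulations.

## Appendix A: Finite time grids

Extending an NR waveform by zero changes $R$ by at most the norm of the omitted tail. The following version avoids any extension and is exact on a sampled window.

Give $\mathbb C^L$ the inner product defined by positive quadrature weights on $t_1<\dots<t_L$, and let $V$ be the sampled QNM space. Let $Y_j$ consist of the vectors that vanish before $t_j$ and are orthogonal to $V$. Then

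$$
V^\perp=Y_1\supset Y_2\supset\dots\supset Y_{L+1}=\{0\}.
$$

Each step imposes one linear condition and lowers the dimension by at most one. Let $y_j$ be a unit vector in $Y_j$ orthogonal to $Y_{j+1}$, or zero if the two spaces coincide.

The residual of the fit to $x$ on the samples $t_j,\dots,t_L$ is the orthogonal projection of $x$ onto $Y_j$. Its squared norm is $\sum_{i\ge j}|\langle x,y_i\rangle|^2$, which replaces Lemma 1. These coefficients are the recursive residuals of Ref. [22], taken backward in time.

With $f_{S,j}=\langle h_S,y_j\rangle$, define

$$
h_F=h_S-\sum_j(1-\tau_j)f_{S,j}\,y_j .
$$

The nonzero $y_j$ and an orthonormal basis of $V$ together form an orthonormal basis of $\mathbb C^L$. The map preserves the component in $V$ and multiplies the other coefficients by $\tau_j$. It changes no sample before $t_a$, since $y_j$ vanishes before $t_j$.

The pointwise arguments above now apply to each coefficient. Theorem 1(a), the zero-residual statement of Theorem 2, and Theorem 3(a,b) hold with integrals replaced by sums.
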